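\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Top}{\mathsf{Top}}
\newcommand{\load}{\mathsf{load}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\POS}{\mathsf{POS}}
\newcommand{\LP}{\mathsf{LP}(\vec t\,)}
\newcommand{\poly}{\operatorname{poly}}

\title{Triple-Logarithmic Upper and Lower Bounds for\\ Stochastic Minimum-Norm Load Balancing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{stochastic minimum-norm load balancing}, independent jobs with random sizes are assigned to $m$ unrelated machines so as to minimize the expectation of a given monotone, symmetric norm of the load vector. Ibrahimpur and Swamy (FOCS 2020) gave an $O(\log m/\log\log m)$-approximation, later improved to $O(\log\log m/\log\log\log m)$, and asked whether a constant factor is achievable. We answer this in the negative, and determine the approximability of the problem up to a quadratic gap. Our results are as follows.
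\begin{itemize}[noitemsep]
\item A deterministic $O(\log\log\log m/\log\log\log\log m)$-approximation algorithm for arbitrary monotone, symmetric norms and arbitrary job-size distributions.
\item NP-hardness of approximation within a factor of $\Omega(\sqrt{\log\log\log m})$.
\item A tight bound of $\Theta(\log\log\log m/\log\log\log\log m)$ on the integrality gap of the LP relaxation of Ibrahimpur and Swamy, which settles a second question of theirs.
\end{itemize}
All three results come from one observation: a machine with stochastic jobs behaves like a deterministic machine with roughly $\log\log m$ separate resources.
\end{abstract}

\section{Introduction}

Scheduling decisions must often be made when only the distributions of the job sizes are known. In \emph{stochastic load balancing} there are $n$ jobs and $m$ machines, and job $j$ has a nonnegative random size $X_{ij}$ on machine $i$. Distinct jobs are independent. An assignment $\sigma:[n]\to[m]$, fixed before any size is revealed, gives a random vector $\load_\sigma$ with coordinates $\load_\sigma(i)=\sum_{j:\sigma(j)=i}X_{ij}$. In the \emph{minimum-norm} version, introduced by Ibrahimpur and Swamy~\cite{IS20}, the input also includes a monotone, symmetric norm $f$, and the objective is to minimize $\E[f(\load_\sigma)]$.

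Constant-factor approximations are known if any one ingredient of this problem is simplified. This is so for deterministic jobs~\cite{CS19}, for Bernoulli jobs~\cite{IS20}, and, with arbitrary distributions, for the $\ell_\infty$ norm~\cite{KRT00,GKNS21}, all $\ell_p$ norms~\cite{Mol19} and all $\Top_\ell$ norms~\cite{IS20}. (The $\Top_\ell$ norm of a nonnegative vector is the sum of its $\ell$ largest coordinates.) For the general problem, \cite{IS20} obtained an $O(\log m/\log\log m)$-approximation. They expected a constant factor to be attainable and posed this as their main open question. They also asked for the integrality gap of their LP relaxation.

\paragraph{Our contributions.}
Write $\log^{(k)}$ for the $k$-fold iterated base-$2$ logarithm. Let
\[
\rho(m):=\frac{\log^{(3)}m}{\log^{(4)}m}\quad\text{for }m\ge 2^{16},\qquad \rho(m):=1\quad\text{otherwise}.
\]
\emph{We give a deterministic $O(\rho(m))$-approximation algorithm for the general problem (Theorem~\ref{thm:alg}), and we show that an $o\bigl(\sqrt{\log^{(3)}m}\bigr)$-approximation would imply $\mathrm P=\mathrm{NP}$ (Theorem~\ref{thm:hard}).} The algorithm improves exponentially on the best previous guarantee that we know of, namely $O(\log\log m/\log\log\log m)$~\cite{Ibr22}. The hardness result is, to our knowledge, the first superconstant one. It separates the stochastic problem from its deterministic counterpart, which has a $(2+\varepsilon)$-approximation~\cite{IS21}, and it holds already when $f$ is a maximum of scaled $\Top_\ell$ norms.

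Thus, unless $\mathrm P=\mathrm{NP}$, the best polynomial-time ratio is $(\log\log\log m)^{\Theta(1)}$. We do not determine the exponent, which lies between $1/2$ and $1$. We do show that our algorithm makes optimal use of the LP of~\cite{IS20}, whose integrality gap is $\Theta(\rho(m))$ (Theorem~\ref{thm:gap}).

\paragraph{Related work.}
Our algorithm builds on the framework of~\cite{IS20}, from which we take the LP and the reduction from general norms to $\Top_\ell$ norms. That framework uses effective sizes, brought to this area by Kleinberg, Rabani and Tardos~\cite{KRT00}. Molinaro~\cite{Mol19} used effective sizes at several scales for $\ell_p$ norms. For identical machines, Ibrahimpur and Swamy~\cite{IS22} obtained an $O(\log\log m)$-approximation by reducing to vector scheduling in $O(\log m)$ dimensions. We reduce the number of constraints per machine to $O(\log\log m)$, and we also give a reduction in the opposite direction.

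Harris and Srinivasan~\cite{HS19} gave a randomized algorithm that rounds assignment LPs whose packing constraints have column sums at most $\Delta$, losing a factor of $O(\log\Delta/\log\log\Delta)$. We use this bound. We include a proof from the deterministic local lemma of~\cite{CGH13} so that our algorithm is deterministic.

Vector scheduling is hard to approximate when the dimension is part of the input~\cite{CK04,San21}. We need hardness when the dimension is tiny compared to the input size, and we prove this for unrelated machines using the set-cover gadget of Lund and Yannakakis~\cite{LY94}. Ayyadevara, Bansal and Prabhu~\cite{ABP23} proved superconstant hardness for a different, deterministic problem, in which each machine applies its own symmetric norm to the sizes of its jobs. They too encode many constraints at different scales of a symmetric norm.

\section{Technical overview and organization}

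Section~\ref{sec:prelim} states the results that we use from earlier work, and Section~\ref{sec:concl} lists open questions.

\paragraph{The algorithm (Section~\ref{sec:alg}).}
The LP of~\cite{IS20} has a threshold $t_\ell$ for each of about $\log m$ indices $\ell$. For each machine and threshold, its solution prescribes a probability with which the load may exceed a multiple of the threshold. This gives about $\log m$ constraints per machine, all of which a rounding has to respect.

Two changes reduce this number. First, we cap job sizes at $t_\ell$, instead of setting large sizes to zero. The variable $\min\{X/t,1\}$ is monotone in $t$, so among constraints with the same target probability, the one with the smallest threshold implies the rest. Second, a constant-factor loss in the load pays for squaring a tail probability. So only the probabilities $2^{-2^h}$ matter, and just $O(\log\log m)$ of these exceed $1/m$. The resulting system has column sums $\Delta=O(\log\log m)$, and rounding it (Section~\ref{sec:round}) costs a factor of $O(\log\Delta/\log\log\Delta)$.

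\paragraph{The lower bounds (Section~\ref{sec:lower}).}
Conversely, one stochastic machine can simulate $d$ resources. A job that uses resource $k$ takes size $2^k$ with probability $p_k$, where $p_{k+1}\ll p_k^{\,r}$. If no two jobs on a machine share a resource, its load reaches $2^{k+1}$ with probability only $O(p_{k+1})$. If $r$ of them share resource $k$, the load reaches $r2^k$ with the much larger probability $p_k^r$. A suitable $\Top_\ell$ norm detects the difference, provided that there are about $1/p_{d+1}$ machines. This makes $m$ doubly exponential in $d$, up to lower-order terms.

It remains to find $d$-resource instances with a gap of $r$. A pigeonhole example gives an LP gap with $d=r^{O(r)}$, and a reduction from label cover gives NP-hardness with $d=2^{O(r^2)}$.

\section{Preliminaries}\label{sec:prelim}

Distributions have finite support and are listed explicitly, and $f$ is given by a value oracle. Let $\OPT$ be the optimal value. We assume $m\ge2$ and $\OPT>0$, since the other cases are trivial. Let $\POS:=\{1,2,4,\dots,2^{\lfloor\log m\rfloor}\}$. For a random variable $Z\ge0$, let $Z^{<t}:=Z\cdot\mathbf 1[Z<t]$, $Z^{\ge t}:=Z-Z^{<t}$ and $(Z-t)^+:=\max\{Z-t,0\}$. A \emph{fractional assignment} is a vector $z\ge0$ with $\sum_iz_{ij}=1$ for every job $j$.

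\paragraph{Effective sizes.}
For $\lambda>1$ let $\beta_\lambda(Z):=\log_\lambda\E[\lambda^Z]$, and let $\beta_1(Z):=\E[Z]$. This quantity is monotone in $Z$, additive over independent variables, and at most the largest value of $Z$. By Markov's inequality,
\begin{equation}\label{eq:markov}
\Pr[Z\ge\beta_\lambda(Z)+u]\le\lambda^{-u}\qquad\text{for all }u\ge0.
\end{equation}
We treat effective sizes as exactly computable. Rounding them down to multiples of $2^{-n}$ changes any sum over the jobs by at most $1$, which affects only constants.

\paragraph{LP relaxation.}
Call $\vec t=(t_\ell)_{\ell\in\POS}$ \emph{admissible} if every $t_\ell$ is a power of $2$ (possibly less than $1$), and $t_\ell/t_{2\ell}\in\{1,2\}$ whenever $\ell,2\ell\in\POS$. The program $\LP$ of~\cite{IS20} asks for a fractional assignment $z$ and numbers $\xi_{i\ell}\ge0$ such that
\begin{alignat}{2}
\sum_{i,j}\E[X_{ij}^{\ge t_\ell}]\,z_{ij}&\le\ell t_\ell &&\forall\ell\in\POS,\label{lp1}\\
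\sum_j\beta_\lambda\bigl(X_{ij}^{<t_\ell}/4t_\ell\bigr)z_{ij}&\le4\lambda\xi_{i\ell}+6\qquad&&\forall i\in[m],\ \lambda\in[100m],\ \ell\in\POS,\label{lp2}\\
\sum_i\xi_{i\ell}&\le\ell&&\forall\ell\in\POS,\label{lp3}\\
z_{ij}&=0&&\text{whenever }\E[X_{ij}^{\ge t_1}]>t_1.\label{lp4}
\end{alignat}
Say that an assignment $\sigma$ \emph{$\alpha$-meets} $\vec t$ if $\E[\Top_\ell(\load_\sigma)]\le\alpha\,\ell t_\ell$ for all $\ell\in\POS$. The \emph{integrality gap} for $m$ machines is the least $\alpha$ such that, in every $m$-machine instance, every admissible $\vec t$ with $\LP$ feasible is $\alpha$-met by some assignment.

\begin{theorem}[{\cite[Section 6.2, final part of the proof of Theorem 6.2]{IS20}}]\label{thm:IS}
For arbitrary distributions and any monotone, symmetric norm $f$, one can compute in deterministic polynomial time an admissible $\vec t$ such that $\LP$ is feasible, and every assignment $\sigma$ that $\alpha$-meets $\vec t$ has $\E[f(\load_\sigma)]\le O(\alpha)\cdot\OPT$.
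\end{theorem}

\paragraph{Rounding tools.}
The first tool is the partition-matroid case of~\cite[Theorem 3.6]{IS20}, which is derived there from~\cite{LOSZ20}.

\begin{theorem}\label{thm:iter}
Let a finite set be partitioned into groups, and let $y\ge0$ sum to $1$ on each group. Let $A\ge0$ be a matrix whose columns in the support of $y$ each sum to at most $1$. In polynomial time one can choose one element of the support of $y$ from each group so that the indicator vector $\chi$ of the chosen set satisfies $A\chi\le Ay+\mathbf 1$.
\end{theorem}

The second is the main sequential theorem of Chandrasekaran, Goyal and Haeupler, with slack $1/2$.

\begin{theorem}[\cite{CGH13}]\label{thm:lll}
Consider finitely many events determined by independent random variables with finite domains. Suppose that the probability of each event, given the values of any subset of the variables, is computable in polynomial time. Give each event $B$ a weight $w(B)\in(0,1/2]$, and let $w'(B):=w(B)\prod_{B'}(1-w(B'))$, where $B'$ ranges over the other events that share a variable with $B$. If $\Pr[B]\le w'(B)^{3/2}$ for every $B$, then an outcome avoiding all the events can be found deterministically. The time is polynomial in the numbers of variables and events, the domain sizes, and $\max_B1/w'(B)$.
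\end{theorem}

\paragraph{Label cover.}
An instance consists of a bipartite multigraph $(V,E)$, an alphabet that we identify with $\Z_q$, and a map $\pi_e:\Z_q\to\Z_q$ for each edge $e=(u,v)$. A labeling $\tau:V\to\Z_q$ satisfies $e$ if $\pi_e(\tau(u))=\tau(v)$. The \emph{value} is the largest fraction of edges that a labeling satisfies.

\begin{theorem}\label{thm:pcp}
\begin{enumerate}[(a),itemsep=0pt]
\item \emph{(Moshkovitz and Raz~\cite{MR10})} There is an integer $\kappa\ge1$ such that, for every $\varepsilon=\varepsilon(N)\in(0,1/2]$, a 3SAT formula of size $N$ can be mapped in time $\poly(N,1/\varepsilon,q)$ to a label-cover instance with $\log q\le\varepsilon^{-\kappa}$. The value is $1$ if the formula is satisfiable, and at most $\varepsilon$ otherwise.
\item \emph{(Dinur and Steurer~\cite{DS14})} If a label-cover instance has value at most $\varepsilon$, then its $k$-fold parallel repetition has value at most $(4\varepsilon)^{k/4}$.
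\end{enumerate}
\end{theorem}

\section{The approximation algorithm}\label{sec:alg}

\begin{theorem}\label{thm:alg}
Stochastic minimum-norm load balancing on unrelated machines, with an arbitrary monotone, symmetric norm and arbitrary job-size distributions, has a deterministic polynomial-time $O(\rho(m))$-approximation algorithm.
\end{theorem}

By Theorem~\ref{thm:IS}, it suffices to prove the following statement, in which the norm plays no role.

\begin{theorem}\label{thm:rounding}
Given an admissible $\vec t$ and a feasible solution $(z,\xi)$ to $\LP$, one can find in deterministic polynomial time an assignment that $O(\rho(m))$-meets $\vec t$.
\end{theorem}

We use a deterministic form of the bound of Harris and Srinivasan~\cite{HS19}. Its proof is postponed to Section~\ref{sec:round}.

\begin{lemma}\label{lem:round}
Let $z$ be a fractional assignment and $\Delta\ge16$ an integer. Let $A$ be a matrix with entries in $[0,1]$ whose columns are indexed by the support of $z$. Suppose that $Az\le\mathbf 1$ and that every column sums to at most $\Delta$. In deterministic time polynomial in the input size and $\Delta$, one can find an assignment in the support of $z$ whose indicator vector $x$ satisfies $Ax\le O(\log\Delta/\log\log\Delta)\cdot\mathbf 1$.
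\end{lemma}

\subsection{Capped job sizes}

For $\ell\in\POS$, define
\[
W_{ij}^\ell:=\tfrac14\min\{X_{ij}/t_\ell,\,1\},\qquad
\zeta_{i\ell}:=\xi_{i\ell}+\sum_j\Pr[X_{ij}\ge t_\ell]\,z_{ij}+\frac1m .
\]
Since $t_\ell$ is non-increasing in $\ell$, we have $W_{ij}^{\ell}\le W_{ij}^{\ell'}$ whenever $\ell\le\ell'$.

\begin{claim}\label{clm:cap}
For all $\ell\in\POS$ we have $\sum_i\zeta_{i\ell}\le3\ell$. Moreover, $\sum_j\beta_\lambda(W_{ij}^\ell)z_{ij}\le4\lambda\zeta_{i\ell}+6$ for all $i,\lambda\in[m]$.
\end{claim}

\begin{proof}
By \eqref{lp1}, $\sum_{i,j}\Pr[X_{ij}\ge t_\ell]z_{ij}\le\ell$. With \eqref{lp3}, this gives the first bound.

For the second, let $W=W_{ij}^\ell$, $Z=X_{ij}^{<t_\ell}/4t_\ell$ and $p=\Pr[X_{ij}\ge t_\ell]$. By \eqref{lp2}, it is enough to show that $\beta_\lambda(W)\le\beta_\lambda(Z)+\lambda p$. We have $W=Z$ except on an event of probability $p$, where $W=1/4$ and $Z=0$. This settles the case $\lambda=1$. For $\lambda\ge2$, since $\E[\lambda^Z]\ge1$,
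\[
\E[\lambda^W]=\E[\lambda^Z]+p(\lambda^{1/4}-1)\le\E[\lambda^Z]\bigl(1+p(\lambda^{1/4}-1)\bigr).
\]
Hence $\beta_\lambda(W)-\beta_\lambda(Z)\le p(\lambda^{1/4}-1)/\ln\lambda\le p\lambda^{1/4}/4\le\lambda p$.
\end{proof}

\subsection{Rounding algorithm and analysis}

\begin{enumerate}[label=R\arabic*.,leftmargin=*]
\item Call machine $i$ \emph{$\ell$-low} if $\zeta_{i\ell}\le1/2$, and \emph{$\ell$-high} otherwise. If $i$ is $\ell$-low, let $\lambda_{i\ell}$ be the largest number of the form $2^{2^h}$, with $h\ge0$ an integer, that is at most $1/\zeta_{i\ell}$. Then
\begin{equation}\label{eq:lambda}
2\le\lambda_{i\ell}\le m\qquad\text{and}\qquad\lambda_{i\ell}^{-2}<\zeta_{i\ell}\le\lambda_{i\ell}^{-1}.
\end{equation}

\item Call a pair $(i,\ell)$ \emph{critical} if $i$ is $\ell$-low, and there is no $\ell'>\ell$ such that $i$ is $\ell'$-low and $\lambda_{i\ell'}=\lambda_{i\ell}$. Let $\POS'$ consist of the indices $\ell$ for which no $\ell'>\ell$ has $\ell't_{\ell'}=\ell t_\ell$. Form the following system in variables $x_{ij}$, indexed by the support of $z$.
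\begin{alignat}{2}
\sum_j\beta_{\lambda_{i\ell}}(W_{ij}^\ell)\,x_{ij}&\le48\qquad&&\forall\text{ critical }(i,\ell),\label{aux1}\\
\frac1\ell\sum_{i\ \ell\text{-high}}\ \sum_j\E[W_{ij}^\ell]\,x_{ij}&\le48&&\forall\ell\in\POS,\label{aux2}\\
\frac1{\ell t_\ell}\sum_{i,j}\E[(X_{ij}-t_\ell)^+]\,x_{ij}&\le48&&\forall\ell\in\POS'.\label{aux3}
\end{alignat}

\item Divide every constraint by $48$, apply Lemma~\ref{lem:round} to $z$ with $\Delta:=\max\{16,\lceil\log\log m\rceil\}$, and return the resulting assignment $\sigma$.
\end{enumerate}

\paragraph{Analysis.}
We begin by checking that Lemma~\ref{lem:round} applies.

\begin{claim}\label{clm:aux}
The vector $z$ satisfies \eqref{aux1}--\eqref{aux3}. Every coefficient of this system is at most $2$, and every column sums to at most $5+\frac14\log\log m$.
\end{claim}

\begin{proof}
Put $x=z$. By Claim~\ref{clm:cap} and \eqref{eq:lambda}, the left side of \eqref{aux1} is at most $10$. If $i$ is $\ell$-high, Claim~\ref{clm:cap} with $\lambda=1$ gives $\sum_j\E[W_{ij}^\ell]z_{ij}\le4\zeta_{i\ell}+6\le16\zeta_{i\ell}$. Summing over these machines yields \eqref{aux2}. Constraint \eqref{aux3} follows from \eqref{lp1}.

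Now fix $(i,j)$ with $z_{ij}>0$. Machine $i$ lies in at most $1+\log\log m$ critical pairs, one for each possible value of $\lambda_{i\ell}$. The coefficient of $x_{ij}$ in each corresponding constraint is at most $1/4$. Its coefficients in \eqref{aux2} sum to at most $\sum_{\ell\in\POS}1/(4\ell)\le1/2$. Finally, \eqref{lp4} gives $\E[X_{ij}]\le2t_1$. By admissibility, the numbers $\ell t_\ell$ for $\ell\in\POS'$ are distinct members of $\{t_1,2t_1,4t_1,\dots\}$. So the coefficients of $x_{ij}$ in \eqref{aux3} are at most $2$ and sum to at most $4$.
\end{proof}

Therefore, for the indicator vector of $\sigma$, all left sides in \eqref{aux1}--\eqref{aux3} are at most some $\Lambda=O(\rho(m))$. The next lemma recovers the constraints that were left out. Let $S_i^\ell:=\sum_{j:\sigma(j)=i}W_{ij}^\ell$.

\begin{lemma}\label{lem:parts}
For every $\ell\in\POS$:
\begin{enumerate}[(i),itemsep=0pt]
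\item $\E[(S_i^\ell-\Lambda-2)^+]\le2\zeta_{i\ell}$ for every $\ell$-low machine $i$;
\item $\sum_{i\ \ell\text{-high}}\E[S_i^\ell]\le\Lambda\ell$;
\item $\sum_j\E[(X_{\sigma(j)j}-t_\ell)^+]\le\Lambda\ell t_\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $\lambda=\lambda_{i\ell}$, and take $\ell'\ge\ell$ such that $(i,\ell')$ is critical and $\lambda_{i\ell'}=\lambda$. Since $S_i^\ell\le S_i^{\ell'}$, monotonicity and additivity give
\[
\beta_\lambda(S_i^\ell)\le\beta_\lambda(S_i^{\ell'})=\sum_{j:\sigma(j)=i}\beta_\lambda(W_{ij}^{\ell'})\le\Lambda .
\]
By \eqref{eq:markov} and \eqref{eq:lambda},
\[
\E[(S_i^\ell-\Lambda-2)^+]\le\int_2^\infty\lambda^{-u}\,du=\frac{\lambda^{-2}}{\ln\lambda}\le2\zeta_{i\ell}.
\]
Part (ii) is the bound on the left side of \eqref{aux2}. For (iii), take $\ell'\in\POS'$ with $\ell'\ge\ell$ and $\ell't_{\ell'}=\ell t_\ell$. As $t_{\ell'}\le t_\ell$, the bound for $\ell'$ implies the bound for $\ell$.
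\end{proof}

\begin{proof}[\bf Finishing up the proof of Theorem~\ref{thm:rounding}]
Fix $\ell\in\POS$. We have $X_{ij}=4t_\ell W_{ij}^\ell+(X_{ij}-t_\ell)^+$. So, for every realization,
\[
\Top_\ell(\load_\sigma)\le\sum_j(X_{\sigma(j)j}-t_\ell)^+
+4t_\ell\Bigl(\ell(\Lambda+2)+\sum_{i\ \ell\text{-low}}(S_i^\ell-\Lambda-2)^++\sum_{i\ \ell\text{-high}}S_i^\ell\Bigr).
\]
Lemma~\ref{lem:parts} and the bound $\sum_i\zeta_{i\ell}\le3\ell$ give $\E[\Top_\ell(\load_\sigma)]\le(9\Lambda+32)\,\ell t_\ell$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

\begin{theorem}\label{thm:hard}
There is a constant $c>0$ such that, unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm for stochastic minimum-norm load balancing on unrelated machines has approximation ratio at most $c\sqrt{\log^{(3)}m}$ for all large $m$. This holds even if $f$ is an explicitly given maximum of scaled $\Top_\ell$ norms.
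\end{theorem}

\begin{theorem}\label{thm:gap}
The integrality gap of $\LP$ is $\Theta(\rho(m))$.
\end{theorem}

\paragraph{Overview.}
Both proofs go through a deterministic problem. A \emph{packing instance with $d$ resources} consists of jobs and machines, together with a nonempty set of \emph{permitted} machines for each job. Each machine $i$ also has $d$ possibly empty sets $C_{i1},\dots,C_{id}$ of jobs permitted on it, called its \emph{resources}. An assignment, integral or fractional, is \emph{legal} if it uses only permitted machines. The \emph{congestion} of machine $i$ under $\sigma$ is $\max_k|C_{ik}\cap\sigma^{-1}(i)|$. We say that the instance is:
\begin{itemize}[itemsep=0pt]
\item \emph{perfect} if some legal assignment has congestion at most $1$ on every machine;
\item \emph{fractionally perfect} if some legal fractional assignment $z$ has $\sum_{j\in C_{ik}}z_{ij}\le1$ for all $i,k$;
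\item \emph{$(r,\delta)$-congested} if every legal assignment has congestion at least $r$ on at least a $\delta$ fraction of the machines.
\end{itemize}
Section~\ref{sec:embed} turns packing instances into stochastic instances. Sections~\ref{sec:gap} and~\ref{sec:hard} supply the packing instances needed for the two theorems.

\subsection{Simulating resources by rare events}\label{sec:embed}

Fix a packing instance with $m_0$ machines and $d\ge1$ resources, an integer $r\ge2$, and $\delta\in(0,1]$. Let $\eta$ be the largest power of $2$ that is at most $\delta/(32d^2)$. Set
\[
p_1:=\eta,\qquad p_{k+1}:=\eta\,p_k^{\,r}\quad(k\in[d]).
\]
Take $1/p_{d+1}$ disjoint copies of the packing instance, with each job permitted only on its own copy's permitted machines. The number of machines is now $m=m_0/p_{d+1}$. Since $\log(1/p_{k+1})\le(r+1)\log(1/p_k)$,
\begin{equation}\label{eq:size}
\log(m/m_0)\le(r+1)^d\log(64d^2/\delta).
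\end{equation}

If job $j$ is not permitted on machine $i$, let $X_{ij}:=2rm$. Otherwise, $X_{ij}$ equals $2^k$ with probability $p_k$ for each $k$ such that $j\in C_{ik}$, and equals $0$ with the remaining probability. This is a valid distribution because $\sum_kp_k\le2\eta<1$. For $k\in[d]$, let $\ell_k:=4dm\,p_{k+1}$. These are integers with $4\le\ell_k\le m/2$ and $\ell_{k+1}\le\ell_k/4$. Our norm is
\[
f(y):=\max_{k\in[d]}\frac{\Top_{\ell_k}(y)}{2^k\ell_k}.
\]
As $p_{h+1}\le p_h/4$, for every $k\in[d]$ we have
\begin{equation}\label{eq:tail}
m\sum_{h=k+1}^d2^hp_h\le2^{k+2}m\,p_{k+1}=\frac{2^k\ell_k}{d}.
\end{equation}

Call an assignment \emph{bad} if it is illegal, or if it has congestion at least $r$ on at least $\delta m$ machines. This property can be tested in polynomial time. If the packing instance is $(r,\delta)$-congested, then every assignment is bad.

\begin{lemma}\label{lem:yes}
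If the packing instance is perfect, then $\OPT\le3$.
\end{lemma}

\begin{proof}
Use a legal assignment $\sigma$ of congestion at most $1$ in every copy. On each machine, at most one job can take size $2^h$. So the number $K_h$ of jobs with realized size $2^h$ has $\E[K_h]\le mp_h$. Also, jobs of realized size at most $2^k$ contribute less than $2^{k+1}$ to any one machine. Hence $\Top_{\ell_k}(\load_\sigma)\le2^{k+1}\ell_k+\sum_{h>k}2^hK_h$, and
\[
f(\load_\sigma)\le2+\sum_{k=1}^d\frac1{2^k\ell_k}\sum_{h>k}2^hK_h .
\]
By \eqref{eq:tail}, each of the $d$ outer summands has expectation at most $1/d$.
\end{proof}

\begin{lemma}\label{lem:no}
If $\sigma$ is bad, then $\E[\Top_{\ell_k}(\load_\sigma)]\ge r2^{k-1}\ell_k$ for some $k\in[d]$. In particular, $\E[f(\load_\sigma)]\ge r/2$.
\end{lemma}

\begin{proof}
If $\sigma$ is illegal, some load is always at least $2rm$, and $k=1$ works. Otherwise there is an index $k$ such that at least $\delta m/d$ machines $i$ each receive at least $r$ jobs of $C_{ik}$. Mark $r$ such jobs on each of these machines. Let $K$ count the machines among them on which all $r$ marked jobs take size $2^k$. By independence of the jobs, $K$ is binomial, with mean
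\[
\mu\ge\frac{\delta m}{d}\,p_k^r=\frac{\delta m\,p_{k+1}}{d\eta}\ge8\ell_k\ge8 .
\]
Chebyshev's inequality gives $\Pr[K<\ell_k]\le\Pr[K<\mu/2]\le4/\mu\le1/2$. When $K\ge\ell_k$, at least $\ell_k$ machines have load at least $r2^k$.
\end{proof}

For $\ell\in\POS$, let $k(\ell)$ be the least $k$ with $\ell_k\le\ell$, or $d$ if there is no such $k$. Set $t_\ell:=2^{k(\ell)+1}$. This vector is admissible because $\ell_{k+1}\le\ell_k/4$.

\begin{lemma}\label{lem:frac}
If the packing instance is fractionally perfect, then $\LP$ is feasible. No bad assignment $\alpha$-meets $\vec t$ for any $\alpha<r/8$.
\end{lemma}

\begin{proof}
Use the given fractional assignment $z$ in every copy, and take $\xi=0$. Then \eqref{lp3} holds. Constraint \eqref{lp4} holds since $z$ is legal and $t_1=2^{d+1}$. Fix $\ell$ and let $k=k(\ell)$. The left side of \eqref{lp1} is at most $m\sum_{h=k+1}^d2^hp_h$. This is $0$ if $k=d$. If $k<d$, then $\ell_k\le\ell$, and the sum is at most $\ell t_\ell$ by \eqref{eq:tail}. An effective size is at most the largest value of the variable, so the left side of \eqref{lp2} is at most
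\[
\sum_jz_{ij}\sum_{h\le k:\ j\in C_{ih}}\frac{2^h}{4t_\ell}\le\sum_{h\le k}\frac{2^h}{4t_\ell}\le\frac14 .
\]

Now let $\sigma$ be bad, and take $k$ from Lemma~\ref{lem:no}. Let $\ell$ be the least power of $2$ that is at least $\ell_k$. Then $\ell<2\ell_k\le m$ and $t_\ell\le2^{k+1}$. So $\E[\Top_\ell(\load_\sigma)]\ge r2^{k-1}\ell_k\ge r\ell t_\ell/8$.
\end{proof}

\subsection{The integrality gap}\label{sec:gap}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
The upper bound is Theorem~\ref{thm:rounding}. For the lower bound we use the familiar pigeonhole example. There are $r$ machines and $r^2$ jobs, and every job is permitted everywhere. The resources of each machine are all the $r$-element sets of jobs, so $d\le r^{2r}$. Setting $z_{ij}=1/r$ shows that the instance is fractionally perfect. It is $(r,1/r)$-congested because some machine must receive at least $r$ jobs. By Lemma~\ref{lem:frac}, the resulting stochastic instance has gap at least $r/8$. By \eqref{eq:size}, its number of machines $m_r$ satisfies $\log^{(3)}m_r=O(r\log r)$.

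Given a large $m$, take the largest $r$ with $m_r\le m$. Then $m<m_{r+1}$, so $r=\Omega(\rho(m))$. Add $m-m_r$ machines on which no job is permitted, and extend $\vec t$ by the same formula. The proof of Lemma~\ref{lem:frac} is unaffected.
\end{proof}

\subsection{Hardness of approximation}\label{sec:hard}

Let $\varphi$ be a 3SAT formula of size $N$, and let $r$ be an integer with $r_0\le r\le\sqrt{\log^{(3)}N}$, where $r_0$ is a large constant. All implicit constants below are absolute, and all constructions take time $\poly(N)$.

The first step combines the two parts of Theorem~\ref{thm:pcp}, as in~\cite{DS14}, and then applies the standard expander-based degree reduction (see, e.g.,~\cite{MR10}).

\begin{lemma}\label{lem:lc}
We can map $\varphi$ to a label-cover instance on a $D$-regular multigraph, with $D,q\le2^{O(r)}$. Its value is $1$ if $\varphi$ is satisfiable, and at most $1/(2r^2)$ otherwise.
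\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:pcp}(a) with $\varepsilon=r^{-1/\kappa}$, and take the $12\kappa$-fold parallel repetition. The result has $q\le2^{12\kappa r}$. Its value is $1$ if $\varphi$ is satisfiable. Otherwise its value is at most $4^{3\kappa}r^{-3}\le1/(4r^2)$.

Let $\gamma:=1/(8r^2\sqrt q)$, and let $E_v$ be the set of edges at $v$. On each set $E_v$, build a $D_0$-regular multigraph $H_v$ whose random-walk matrix has all nontrivial eigenvalues at most $\gamma$ in absolute value. Powers of explicit constant-degree expanders~\cite{HLW06} achieve this with $D_0=\poly(1/\gamma)=2^{O(r)}$. The new vertices are the pairs $(v,e)$ with $e\in E_v$. For each old edge $e=(u,v)$, each $H_u$-neighbor $e'$ of $e$, and each $H_v$-neighbor $e''$ of $e$ (with multiplicity), join $(u,e')$ to $(v,e'')$ by an edge carrying the map $\pi_e$. The new graph is $D_0^2$-regular, and a labeling that satisfies every old edge lifts to one that satisfies every new edge.

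Conversely, fix a labeling of the new instance. Let $\mu_v$ be the distribution of the label of $(v,e')$ for uniform $e'\in E_v$. Let $\mu_{v,e}$ be its distribution when $e'$ is a random $H_v$-neighbor of $e$. Applying the eigenvalue bound to the indicator of each label and summing, we get $\E_{e\in E_v}\|\mu_{v,e}-\mu_v\|_2^2\le\gamma^2$. Hence $\E_{e\in E_v}\|\mu_{v,e}-\mu_v\|_1\le\gamma\sqrt q$.

The fraction of satisfied new edges is the average, over old edges $e=(u,v)$, of the probability that independent labels from $\mu_{u,e}$ and $\mu_{v,e}$ satisfy $e$. Replacing these distributions by $\mu_u$ and $\mu_v$ changes the average by at most $2\gamma\sqrt q=1/(4r^2)$. After the replacement, the average is at most the old value.
\end{proof}

\paragraph{The packing instance.}
As in~\cite{LY94,NSS95}, we need a small family $\mathcal F$ of subsets of $\Z_q$ that separates small sets. For any disjoint $L,L'\subseteq\Z_q$, each of size less than $r$, some $Q\in\mathcal F$ should contain $L$ and be disjoint from $L'$. There are at most $(q+1)^{2r}$ such pairs, and a uniformly random $Q$ separates each with probability at least $4^{-r}$. So the greedy algorithm finds such a family of size at most $1+4^r\cdot2r\ln(q+1)=2^{O(r)}$. Trying all $2^q$ sets at each step takes time $\poly(N)$, as $q\le2^{O(r)}$.

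From the instance of Lemma~\ref{lem:lc}, build the following packing instance.
\begin{itemize}[itemsep=0pt]
\item The machines are the pairs $(v,i)\in V\times\Z_q$.
\item There is a job $(e,Q,s,s')$ for every edge $e=(u,v)$, every $Q\in\mathcal F$, and all $s,s'\in\Z_q$. For each label $a$ with $\pi_e(a)\notin Q$, this job is permitted on machine $(u,a+s)$, where it has \emph{color} $a$. For each $b\in Q$, it is permitted on machine $(v,b+s')$, where it has color $b$.
\item The resources of a machine are all the sets of $r$ jobs that are permitted on it and have pairwise distinct colors there.
\end{itemize}
Every job has a permitted machine, since $\pi_e(0)$ either lies in $Q$ or does not. At most $D|\mathcal F|q^2=2^{O(r)}$ jobs are permitted on any one machine. So, after padding with empty resources, we may take $d=2^{O(r^2)}$.

\begin{lemma}\label{lem:pack}
If $\varphi$ is satisfiable, the packing instance is perfect. Otherwise it is $(r,1/(4q))$-congested.
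\end{lemma}

\begin{proof}
Suppose that a labeling $\tau$ satisfies every edge. Consider a job $(e,Q,s,s')$ with $e=(u,v)$. If $\tau(v)\in Q$, send it to $(v,\tau(v)+s')$. Otherwise $\pi_e(\tau(u))=\tau(v)\notin Q$, and we send it to $(u,\tau(u)+s)$. This assignment is legal, and every job on a machine $(w,i)$ has color $\tau(w)$. So no two jobs on a machine lie in a common resource.

For the second statement, consider a legal assignment in which fewer than $|V|/4$ of the $q|V|$ machines have congestion at least $r$. We show that the label-cover value exceeds $1/(2r^2)$, so that $\varphi$ is satisfiable. Call a vertex $v$ \emph{good} if all $q$ of its machines have congestion less than $r$. More than three quarters of the vertices are good. By regularity, more than half of the edges have two good ends.

Let $U_{v,i}$ be the set of colors of the jobs assigned to $(v,i)$. If $v$ is good, then $|U_{v,i}|\le r-1$ for every $i$. For $s\in\Z_q$, let $L_v(s):=\{a:\ a\in U_{v,a+s}\}$. For good $v$,
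\[
\sum_s|L_v(s)|=\sum_i|U_{v,i}|\le q(r-1).
\]
So we can fix a shift $s_v$ for which the list $L_v:=L_v(s_v)$ has fewer than $r$ elements.

Let $e=(u,v)$ have two good ends. We claim that $\pi_e(L_u)\cap L_v\ne\emptyset$. If not, choose $Q\in\mathcal F$ that contains $\pi_e(L_u)$ and is disjoint from $L_v$, and consider the job $(e,Q,s_u,s_v)$. If it is assigned to $(u,a+s_u)$, then $\pi_e(a)\notin Q$ by legality, and $a\in L_u$ by the definition of $L_u$. If it is assigned to $(v,b+s_v)$, then likewise $b\in Q$ and $b\in L_v$. Both cases contradict the choice of $Q$.

Now give each good vertex with a nonempty list an independent uniform label from that list, and label the remaining vertices arbitrarily. Every edge with two good ends is satisfied with probability at least $1/r^2$. So the value exceeds $1/(2r^2)$.
\end{proof}

\begin{proof}[\bf Finishing up the proof of Theorem~\ref{thm:hard}]
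Take $r:=\bigl\lfloor c_0\sqrt{\log^{(3)}N}\bigr\rfloor$, where the constant $c_0\in(0,1]$ is small enough that $d\le\sqrt{\log\log N}$. Apply the construction of Section~\ref{sec:embed} to the packing instance, with $\delta=1/(4q)$. By \eqref{eq:size},
\[
\log(m/m_0)\le(r+1)^d\log(256d^2q)=(\log N)^{o(1)}.
\]
So the stochastic instance can be built in time $\poly(N)$, and $2^r\le m\le N^{O(1)}$. In particular, for a small enough constant $c>0$ and all large $N$, we have $c\sqrt{\log^{(3)}m}<r/6$.

Run the supposed approximation algorithm, and test whether its output is bad. If $\varphi$ is satisfiable, then $\OPT\le3$ by Lemmas~\ref{lem:pack} and~\ref{lem:yes}. The output then has objective value less than $r/2$, so it is not bad by Lemma~\ref{lem:no}. If $\varphi$ is unsatisfiable, every assignment is bad by Lemma~\ref{lem:pack}. This decides 3SAT in polynomial time.
\end{proof}

The same reduction rules out randomized algorithms with this ratio unless $\mathrm{NP}\subseteq\mathrm{BPP}$.

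\section{Proof of Lemma~\ref{lem:round}}\label{sec:round}

We first sparsify the fractional solution by LP rounding and then apply the local lemma, a strategy that goes back to Leighton, Lu, Rao and Srinivasan~\cite{LLRS01}.

\paragraph{Reducing to $\Delta$ options per job.}
Make $\Delta$ copies of each job. Give each copy the fractional assignment of that job, and the corresponding columns of $A/\Delta$. These columns sum to at most $1$, so Theorem~\ref{thm:iter} chooses a machine for each copy. We call the $\Delta$ choices made for a job its \emph{options}, and keep options distinct even if they name the same machine. Let $a_{ko}$ be the entry of $A$ in row $k$ and in the column of option $o$. Theorem~\ref{thm:iter} guarantees that
\begin{equation}\label{eq:rowsum}
\sum_oa_{ko}\le2\Delta\qquad\text{for every row }k.
\end{equation}
It remains to select one option per job.

\paragraph{Bundles.}
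For $1\le c\le\lceil\log n\rceil$, say that option $o$ has \emph{class $c$ in row $k$} if $2^{-c}<a_{ko}\le2^{1-c}$. Let $n_{kc}$ be the number of such options. The entries without a class are at most $1/n$, so under any selection they contribute at most $1$ to a row. Partition the options of class $c$ in row $k$ into $\lceil n_{kc}/(c\Delta)\rceil$ \emph{bundles of class $c$}, each of size at most $c\Delta$.

Let $T$ be the least positive integer with $(T/\mathrm e)^T\ge\Delta^{10}$, so that $T=O(\log\Delta/\log\log\Delta)$. For a bundle of class $c$, the associated \emph{overflow event} is that at least $Tc$ of its options are selected. By \eqref{eq:rowsum}, $\sum_c2^{-c}n_{kc}\le2\Delta$. So, if no overflow occurs, the total in row $k$ is at most
\[
1+\sum_c2^{1-c}\cdot Tc\cdot\Bigl(\frac{n_{kc}}{c\Delta}+1\Bigr)\le1+4T+4T .
\]

\paragraph{Avoiding overflows.}
Let each job select one of its options uniformly and independently. An overflow event $B$ of class $c$ has
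\[
\Pr[B]\le\binom{c\Delta}{Tc}\Delta^{-Tc}\le(\mathrm e/T)^{Tc}\le\Delta^{-10c}.
\]
Give it weight $w(B):=\Delta^{-4}4^{-c}$. Since the column sums of $A$ are at most $\Delta$, an option lies in at most $\Delta2^c$ bundles of class $c$. So the events that depend on a given job have total weight at most $\sum_{c\ge1}\Delta^22^c\cdot\Delta^{-4}4^{-c}\le\Delta^{-2}$. An event $B$ of class $c$ depends on at most $c\Delta$ jobs, so its neighbors have total weight at most $c/\Delta$. Using $1-w\ge4^{-w}$ for $w\in[0,1/2]$, we obtain
\[
w'(B)\ge\Delta^{-4}4^{-c}\cdot4^{-c/\Delta}\ge\Delta^{-4}8^{-c}\ge\Delta^{-5c}.
\]
Thus $\Pr[B]\le w'(B)^2\le w'(B)^{3/2}$. Also, $1/w'(B)\le\Delta^4(2n)^3$, because $2^c\le2n$. Each overflow event is a threshold event for a sum of independent indicators, one per job, so its conditional probabilities can be computed by dynamic programming. Theorem~\ref{thm:lll} therefore finds a selection with no overflow in polynomial time. \qed

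\section{Conclusions and discussion}\label{sec:concl}

Stochastic minimum-norm load balancing has no constant-factor approximation unless $\mathrm P=\mathrm{NP}$, but its approximation ratio grows only polynomially in $\log\log\log m$. The LP of~\cite{IS20} has integrality gap $\Theta(\rho(m))$, and our algorithm attains this bound.

The main remaining problem is to close the gap between $\sqrt{\log^{(3)}m}$ and $\log^{(3)}m/\log^{(4)}m$. The same gap is present in the deterministic packing problem with $d$ resources per machine, for large fixed $d$. There, Lemma~\ref{lem:pack} gives hardness $\Omega(\sqrt{\log d})$, while rounding gives $O(\log d/\log\log d)$. A version of Lemma~\ref{lem:pack} with $d=r^{O(r)}$ would show that our algorithm is optimal up to a constant factor. We have not been able to prove one. Our hard instances also rely on the machines being unrelated, so a constant-factor approximation for identical machines is not ruled out.

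\begin{thebibliography}{99}\small

\bibitem{ABP23} N.~Ayyadevara, N.~Bansal, and M.~Prabhu. On minimizing generalized makespan on unrelated machines. arXiv:2307.13937, 2023.

\bibitem{CS19} D.~Chakrabarty and C.~Swamy. Approximation algorithms for minimum norm and ordered optimization problems. In \emph{Proceedings of the 51st STOC}, 2019.

\bibitem{CGH13} K.~Chandrasekaran, N.~Goyal, and B.~Haeupler. Deterministic algorithms for the Lov\'asz Local Lemma. \emph{SIAM J. Comput.}, 42(6), 2013. arXiv:0908.0375.

\bibitem{CK04} C.~Chekuri and S.~Khanna. On multidimensional packing problems. \emph{SIAM J. Comput.}, 33(4), 2004.

\bibitem{DS14} I.~Dinur and D.~Steurer. Analytical approach to parallel repetition. In \emph{Proceedings of the 46th STOC}, 2014. arXiv:1305.1979.

\bibitem{GKNS21} A.~Gupta, A.~Kumar, V.~Nagarajan, and X.~Shen. Stochastic load balancing on unrelated machines. \emph{Math. Oper. Res.}, 46(1), 2021.

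\bibitem{HS19} D.~G. Harris and A.~Srinivasan. The Moser--Tardos framework with partial resampling. \emph{J. ACM}, 66(5), 2019. arXiv:1406.5943.

\bibitem{HLW06} S.~Hoory, N.~Linial, and A.~Wigderson. Expander graphs and their applications. \emph{Bull. Amer. Math. Soc.}, 43(4), 2006.

\bibitem{Ibr22} S.~Ibrahimpur. \emph{Stochastic Minimum Norm Combinatorial Optimization}. PhD thesis, University of Waterloo, 2022.

\bibitem{IS20} S.~Ibrahimpur and C.~Swamy. Approximation algorithms for stochastic minimum-norm combinatorial optimization. In \emph{Proceedings of the 61st FOCS}, 2020. Numbering refers to the October 2020 full version, arXiv:2010.05127.

\bibitem{IS21} S.~Ibrahimpur and C.~Swamy. Minimum-norm load balancing is (almost) as easy as minimizing makespan. In \emph{Proceedings of the 48th ICALP}, 2021.

\bibitem{IS22} S.~Ibrahimpur and C.~Swamy. A simple approximation algorithm for vector scheduling and applications to stochastic min-norm load balancing. In \emph{Proceedings of SOSA}, 2022. arXiv:2111.07244.

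\bibitem{KRT00} J.~Kleinberg, Y.~Rabani, and \'E.~Tardos. Allocating bandwidth for bursty connections. \emph{SIAM J. Comput.}, 30(1), 2000.

\bibitem{LLRS01} T.~Leighton, C.-J. Lu, S.~Rao, and A.~Srinivasan. New algorithmic aspects of the local lemma with applications to routing and partitioning. \emph{SIAM J. Comput.}, 31(2), 2001.

\bibitem{LOSZ20} A.~Linhares, N.~Olver, C.~Swamy, and R.~Zenklusen. Approximate multi-matroid intersection via iterative refinement. \emph{Math. Program.}, 183, 2020.

\bibitem{LY94} C.~Lund and M.~Yannakakis. On the hardness of approximating minimization problems. \emph{J. ACM}, 41(5), 1994.

\bibitem{Mol19} M.~Molinaro. Stochastic $\ell_p$ load balancing and moment problems via the $L$-function method. In \emph{Proceedings of the 30th SODA}, 2019.

\bibitem{MR10} D.~Moshkovitz and R.~Raz. Two-query PCP with subconstant error. \emph{J. ACM}, 57(5), 2010.

\bibitem{NSS95} M.~Naor, L.~J. Schulman, and A.~Srinivasan. Splitters and near-optimal derandomization. In \emph{Proceedings of the 36th FOCS}, 1995.

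\bibitem{San21} S.~Sandeep. Almost optimal inapproximability of multidimensional packing problems. In \emph{Proceedings of the 62nd FOCS}, 2021. arXiv:2101.02854.

\end{thebibliography}

\end{document}
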